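\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\title[Metrisability in dimension three]
{A short proof of Eastwood's metrisability theorem, without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eastwood solved the local metrisability problem for generic three-dimensional
projective structures. We give a short proof of a stronger result. It rests on
vector identities in $\mathbb R^3$, the irreducibility of a non-degenerate
conic, and the Frobenius theorem. Our criterion contains Eastwood's, and it
applies on a dense open set for every smooth projective structure.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nabla$ be a smooth torsion-free connection on an oriented
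three-manifold~$M$. We call $\nabla$ \emph{metrisable near} $x$ if, on some
neighbourhood of~$x$, it has the same unparametrised geodesics as a metric of
any signature. The problem is to decide this from~$\nabla$.

\subsection*{Known results}
Liouville~\cite{L}, Sinjukov~\cite{S} and Mike\v s~\cite{Mi} reduced
metrisability to a linear differential equation. Prolonging this
equation~\cite{EM} and differentiating its integrability conditions gives a
general algorithm~\cite{N}. Explicit conditions for surfaces were found by
Bryant, Dunajski and Eastwood~\cite{BDE}. In dimension three, Dunajski and
Eastwood~\cite{DE} found obstructions algebraic in the projective Weyl tensor,
and showed that their vanishing is not sufficient.

The best explicit result in dimension three is Eastwood's solution for generic
structures \cite[Corollaries 1 and~2]{E}. Where the Weyl tensor is non-zero and
passes two algebraic tests, it determines a pencil of quadratic forms. Eastwood
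puts a generic pencil into a normal form and computes from it two functions
$\phi$ and~$\psi$. He then decides metrisability wherever
$(\phi,\psi)\ne(0,0)$. I know of no other proof of this theorem.

\subsection*{What is new}
Eastwood's proof uses the quadratic obstruction of~\cite{DE}, the Pl\"ucker
relations, representations of $\mathrm{SL}(3,\mathbb R)$, the normal forms of
pairs of quadratic forms, and a long worked example. We keep his plan of
passing from a pencil to a line, but use none of these tools. Instead we write
the metrisability equation as $d(s\theta)=0$ and apply $d$ once more. This also
proves more.
\begin{itemize}
\item The pencil need not be generic, and any basis of it may be used. No cubic
equation has to be solved.
\item Eastwood's final step asks that a certain $1$-form be exact. Locally this
follows from his other conditions.
\item The case of two independent solutions, in which $\phi$ and $\psi$ vanish
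identically, is settled too. As a result, \emph{every} projective structure is
decided on a dense open set.
\end{itemize}
Section~\ref{sec:statement} states the theorem and Section~\ref{sec:proof}
proves it. Apart from textbook facts, we quote only Weyl's theorem~\cite{W}: in
dimension at least three, a connection with zero projective Weyl tensor locally
has the geodesics of Euclidean space. Section~\ref{sec:scope} recovers
Eastwood's formulation and proves genericity.

\section{The theorem}\label{sec:statement}

Regard a symmetric contravariant $k$-tensor at $x$ as a homogeneous polynomial
of degree $k$ in $p\in T_x^*M$, and write $S^k$ for the bundle of these. For
$s\in S^2$, we write $s(p)=s^{ab}p_ap_b$, and $sp$ for the vector $s^{ab}p_b$.
Let $d$ be the covariant exterior derivative on polynomial-valued differential
forms. The $S^1$-valued form $\theta=p_a\,dx^a$ satisfies $d\theta=0$, because
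$\nabla$ is torsion-free. For a section $s$ of $S^2$ put
\[
Ds=d(s\theta)=\nabla s\wedge\theta ,
\]
a section of $S^3\otimes\Lambda^2$.

Fix a volume form $\epsilon$. The torsion-free connections with the same
geodesics as $\nabla$ are
$\hat\nabla_XY=\nabla_XY+\Upsilon(X)Y+\Upsilon(Y)X$, with $\Upsilon$ a
$1$-form. They satisfy
\begin{equation}\label{change}
\hat\nabla s=\nabla s+2s\,\Upsilon+2(\Upsilon\cdot sp)\,\theta,
\qquad \hat\nabla\epsilon=-4\Upsilon\otimes\epsilon .
\end{equation}
So we may assume that $\nabla\epsilon=0$. Determinants and cross products are
taken in frames with $\epsilon_{123}=\epsilon^{123}=1$.

The curvature, given by $[\nabla_d,\nabla_e]X^b=R_{de}{}^b{}_cX^c$, defines a
quadratic vector field on each cotangent space:
\[
v=v_c\frac{\partial}{\partial p_c},\qquad
v_c=\tfrac12\,\epsilon^{dea}R_{de}{}^b{}_c\,p_ap_b .
\]
This is the projective Weyl tensor $W$ in another notation. Indeed, the Ricci
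terms drop out, leaving $2v_c=V^{ab}{}_cp_ap_b$, where
$V^{ab}{}_c=\epsilon^{dea}W_{de}{}^b{}_c$ is symmetric in $a,b$ because $W$ is
trace-free. Let
\[
E_x=\{s\in S^2_x: v(s)=0\}
\]
be the space of quadratic first integrals of $v$ at~$x$.

\begin{theorem}
Let $x\in M$.
\begin{enumerate}
\item[(i)] If $v=0$ near $x$, then $\nabla$ is metrisable near $x$.
\item[(ii)] If $v_x\neq0$, then $\nabla$ is not metrisable near $x$ unless
\begin{equation}\tag{P}\label{P}
\begin{gathered}
\dim E_y=2\text{ for all $y$ near $x$, and}\\
E_x\text{ contains a non-degenerate form.}
\end{gathered}
\end{equation}
\end{enumerate}
Assume \eqref{P}. Let $\sigma,\rho$ be any smooth frame of $E$ near~$x$, and
let $N\subset S^3\otimes\Lambda^2$ be the rank six subbundle
\[
N=\{(\sigma\alpha+\rho\beta)\wedge\theta:\alpha,\beta\in T^*M\}.
\]
\begin{enumerate}
\item[(iii)] Suppose that $D\sigma$ or $D\rho$ lies outside $N$ at~$x$. Choose
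any smooth linear functional $\lambda$ on $S^3\otimes\Lambda^2$ that vanishes
on~$N$, but not on both $D\sigma$ and $D\rho$ at~$x$. Put
\[
\tau=\lambda(D\rho)\,\sigma-\lambda(D\sigma)\,\rho .
\]
Then $\nabla$ is metrisable near $x$ if and only if $\det\tau\ne0$ at $x$ and,
near~$x$,
\begin{equation}\label{test}
D\tau=\tau\,\omega\wedge\theta\quad\text{for some $1$-form }\omega .
\end{equation}
In that case $\omega=du$ near $x$. The metric is unique up to a constant factor
and is given by $g^{-1}=e^{-4u}(\det\tau)\,\tau$.
\item[(iv)] Suppose that $D\sigma$ and $D\rho$ lie in $N$ near~$x$. Then
$\nabla$ is metrisable near~$x$, and the germs at $x$ of solutions of $Ds=0$
form a space of dimension two.
\end{enumerate}
\end{theorem}

These tests need only differentiation and linear algebra. By Cramer's rule,
$\sigma,\rho,\lambda$ can be chosen rational in the components of~$v$, and
\eqref{test} is a linear algebraic system for~$\omega$. At most three
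derivatives of the connection occur.

\section{Proof}\label{sec:proof}

\subsection*{The linear equation}
We first reprove the classical reduction \cite{S,Mi,EM}. \emph{The metrics with
the geodesics of $\nabla$ are given by $g^{-1}=\pm(\det s)\,s$, where $s$ is a
non-degenerate solution of $Ds=0$.}

The equation $Ds=0$ reads $p_a\nabla_bs=p_b\nabla_as$. It therefore holds
exactly when $\nabla s=\mu\theta$ for a section $\mu$ of~$S^1$. Given a
non-degenerate solution, define $\Upsilon$ by $\mu=-2\Upsilon\cdot sp$. Then
\eqref{change} gives $\hat\nabla s=2s\Upsilon$ and
$d(\det s)=(6-8)(\det s)\Upsilon$. So $(\det s)s$ is $\hat\nabla$-parallel.
Conversely, suppose that $\hat\nabla g=0$, and write the volume form of $g$ as
$e^{4f}\epsilon$. By \eqref{change}, $\Upsilon=df$ and $s=e^{2f}g^{-1}$ solves
$Ds=0$. Moreover $\det s=\pm e^{-2f}$, as required.

Since $d\theta=0$, the Ricci identity gives
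\begin{equation}\label{dd}
dd(s\theta)
=\tfrac12R_{de}{}^b{}_c\,p_b\frac{\partial s}{\partial p_c}\,
dx^d\wedge dx^e\wedge\theta
=v(s)\,\epsilon .
\end{equation}
Thus every solution of $Ds=0$ takes values in~$E$. This is the curvature
constraint of~\cite{DE}. Also $v$ is divergence-free on each cotangent space:
\[
2\,\frac{\partial v_c}{\partial p_c}
=\epsilon^{dec}R_{de}{}^b{}_c\,p_b+\epsilon^{dea}R_{de}{}^c{}_c\,p_a=0 .
\]
The first term vanishes by the Bianchi identity, and the second because
$\nabla\epsilon=0$.

\subsection*{The pencil}
The first lemma says that $v$ has the form of Euler's rigid body equations. Its
content is known from \cite{DE} and \cite[\S1]{E}; for Levi-Civita connections
compare \cite[Lemma~6]{KM}. Formula \eqref{plane} below is a version of a
formula in \cite[\S4]{E}. We give a direct proof.

\begin{lemma}\label{pencil}
Let $v\ne0$ be a divergence-free homogeneous quadratic vector field
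on~$\mathbb R^3$. Suppose that its space $E$ of quadratic first integrals
contains a non-degenerate form~$\sigma$. Then $v=\sigma p\times\rho p$ for some
symmetric~$\rho$, and $\sigma,\rho$ is a basis of~$E$.
\end{lemma}

\begin{proof}
In the coordinates $z=\sigma p$ we have $v\cdot z=0$. By homogeneity,
\[
0=\grad_z(v\cdot z)=3v+z\times\curl_zv .
\]
Hence $v=\sigma p\times\rho p$ for some matrix~$\rho$. Return to the
coordinates~$p$. Since $\curl(\sigma p)=0$,
\[
0=\dive v=-\sigma p\cdot\curl(\rho p).
\]
So the constant vector $\curl(\rho p)$ is zero, which means that $\rho$ is
symmetric. Now $\rho\in E$ because $v\cdot\rho p=0$, and $\sigma,\rho$ are
independent because $v\ne0$.

For a constant vector $q$, Lagrange's identity gives
\[
v\cdot(p\times q)=\sigma(p)\,(q\cdot\rho p)-\rho(p)\,(q\cdot\sigma p).
\]
Differentiating with respect to $p$ in the direction $q$, we get
\begin{equation}\label{plane}
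(q\cdot\grad)\bigl(v\cdot(p\times q)\bigr)=\rho(q)\,\sigma-\sigma(q)\,\rho .
\end{equation}
As $q$ varies, these forms span the plane $\langle\sigma,\rho\rangle$. So this
plane depends only on~$v$. As $\sigma$ was an arbitrary non-degenerate element
of~$E$, the plane contains all such elements. They form a non-empty open subset
of~$E$, so the plane is~$E$.
\end{proof}

\subsection*{Integrability is automatic}
In the next two lemmas assume~\eqref{P}. Then $E$ is a smooth bundle near~$x$,
being the kernel of a map of constant rank. We work on a neighbourhood where
every fibre of $E$ contains a non-degenerate form.

\begin{lemma}\label{injective}
For $k=1,2$, the map $E\otimes\Lambda^k\to S^3\otimes\Lambda^{k+1}$ given by
$s\otimes\alpha\mapsto s\,\alpha\wedge\theta$ is injective on each fibre.
\end{lemma}

\begin{proof}
Take a basis $\sigma,\rho$ of the fibre with $\sigma$ non-degenerate. Suppose
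that $\sigma\,\alpha\wedge\theta+\rho\,\beta\wedge\theta=0$. Each component of
this equation reads $\sigma\ell+\rho m=0$, with $\ell,m$ linear in~$p$. The
polynomial $\sigma$ is irreducible, since a product of two linear forms has
rank at most two. It does not divide~$\rho$, so it divides~$m$. Hence $m=0$,
and then $\ell=0$. Thus $\alpha\wedge dx^a=\beta\wedge dx^a=0$ for every~$a$.
Since $k<3$, this gives $\alpha=\beta=0$.
\end{proof}

The case $k=1$ is essentially \cite[Lemma~1]{E}. It shows that $N$ has rank
six, and that the $1$-forms in \eqref{test} and in the next lemma are unique
and smooth when they exist. The case $k=2$ removes all further integrability
conditions.

\begin{lemma}\label{flat}
Let $L\subset E$ be a subbundle with a frame $(s_i)$ such that
$Ds_i=\sum_js_j\,\omega_{ij}\wedge\theta$ for a matrix $\omega$ of $1$-forms.
Then $d\omega=\omega\wedge\omega$. Near $x$, the bundle $L$ has a frame of
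solutions of $Ds=0$, and every solution in $L$ is a constant combination of
these.
\end{lemma}

\begin{proof}
Let $\eta$ be the column with entries $s_i\theta$, so that
$d\eta=\omega\wedge\eta$. Since $s_i\in E$, equation \eqref{dd} gives
\[
0=dd\eta=(d\omega-\omega\wedge\omega)\wedge\eta .
\]
Lemma~\ref{injective} with $k=2$ gives $d\omega=\omega\wedge\omega$. By the
Frobenius theorem there is an invertible matrix function $H$ near $x$ with
$dH=-H\omega$. Then $d(H\eta)=0$, so the sections $t_i=\sum_jH_{ij}s_j$ form a
frame of solutions. Finally, $D(\sum f_it_i)=\sum t_i\,df_i\wedge\theta$. By
Lemma~\ref{injective} with $k=1$, this vanishes only when every $df_i$ is zero.
\end{proof}

\begin{proof}[Proof of the theorem]
Part (i) is Weyl's theorem.

(ii) A metric gives a non-degenerate solution of $Ds=0$. This lies in $E$
by~\eqref{dd}, so Lemma~\ref{pencil} gives~\eqref{P}.

(iii) By \eqref{dd}, every solution has the form $s=f\sigma+h\rho$. Then
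\[
0=Ds=f\,D\sigma+h\,D\rho+(\sigma\,df+\rho\,dh)\wedge\theta .
\]
Applying $\lambda$ gives $f\lambda(D\sigma)+h\lambda(D\rho)=0$. Hence, near
$x$, every solution is $s=w\tau$ for a smooth function~$w$. If $s$ is
non-degenerate, then so is~$\tau$, and \eqref{test} holds with
$\omega=-dw/w$.

Conversely, assume \eqref{test} and $\det\tau\neq0$. Apply Lemma~\ref{flat} to
the line bundle spanned by~$\tau$. It shows that $d\omega=0$, so $\omega=du$
near~$x$. The solutions are then the constant multiples of $e^{-u}\tau$, which
gives the stated metric.

(iv) By \eqref{dd} and Lemma~\ref{flat} with $L=E$, evaluation at $x$ is an
isomorphism from the germs of solutions onto~$E_x$. A non-degenerate element of
$E_x$ therefore gives a non-degenerate solution near~$x$.
\end{proof}

\section{Eastwood's formulation and genericity}\label{sec:scope}

\subsection*{Eastwood's test}
Apart from the flat case, Eastwood works where $V\ne0$. His two algebraic tests
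amount to requiring that $V^{ab}{}_c=\rho^{d(a}\sigma^{b)e}\epsilon_{cde}$ for
symmetric $\rho,\sigma$ with $\sigma$ non-degenerate. This says that
$2v=\rho p\times\sigma p$. By Lemma~\ref{pencil}, it holds near $x$ exactly
when \eqref{P} does, and his pencil is then~$E$.

Write $\sigma_{bc}$ for the inverse of $\sigma^{bc}$. For a generic pencil he
arranges that
\begin{equation}\label{normal}
\sigma_{bc}\rho^{bc}=0,\qquad \rho^{bc}\xi_b=0
\end{equation}
for a non-zero $1$-form~$\xi$. Put $\xi^a=\sigma^{ab}\xi_b$, $n=\xi^a\xi_a$ and
$m_{bc}=n\sigma_{bc}-5\xi_b\xi_c$. For $t\in S^2\otimes\Lambda^1$ put
\[
\kappa(t)=\xi^am_{bc}\bigl(t_a{}^{bc}
-\tfrac12\delta_a{}^{(b}t_d{}^{c)d}\bigr).
\]
His functions are $\phi=\kappa(\nabla\rho)$ and $\psi=\kappa(\nabla\sigma)$.

\begin{corollary}[Eastwood]
Wherever $(\phi,\psi)\ne(0,0)$, metrisability is decided by part
\textup{(iii)} of the theorem with $\tau=\phi\sigma-\psi\rho$.
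\end{corollary}

\begin{proof}
The kernel of $t\mapsto t\wedge\theta$ consists of the tensors $\mu\theta$, on
which $\kappa$ vanishes. So $\kappa(t)=\lambda(t\wedge\theta)$ for a smooth
functional~$\lambda$. Since $m_{bc}\xi^b=-4n\xi_c$,
\[
\kappa(s\alpha)=(\xi^a\alpha_a)\,m_{bc}s^{bc}+2n\,\xi_cs^{cd}\alpha_d .
\]
For $s=\rho$ both terms vanish by~\eqref{normal}. For $s=\sigma$ they cancel,
because $m_{bc}\sigma^{bc}=-2n$. Thus $\lambda$ vanishes on $N$, while
$\lambda(D\rho)=\phi$ and $\lambda(D\sigma)=\psi$.
\end{proof}

\subsection*{Genericity}

\begin{corollary}\label{generic}
\textup{(a)} For every smooth projective structure on $M$, the theorem decides
metrisability near each point of a dense open set.

\textup{(b)} Case \textup{(iii)} holds for a dense open set of $3$-jets of
metrics, in each signature.
\end{corollary}

\begin{proof}
(a) The set where $v\ne0$ is open, and so is the set of points in case~(iii).
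The theorem decides every point outside the boundaries of these two sets. The
boundary of an open set is closed and nowhere dense.

(b) The cases do not depend on the choice of~$\epsilon$. Indeed, a new choice
rescales $v$ and, by~\eqref{change}, adds $2s\,\Upsilon\wedge\theta$ to~$Ds$.
This term lies in $N$ when $s\in E$. So let $\nabla$ and $\epsilon$ be those of
a metric~$g$.

In dimension three $R_{debc}=\pm\epsilon_{dei}\epsilon_{bcj}G^{ij}$, where $G$
is the Einstein tensor. Hence $v=\pm Gp\times g^{-1}p$. By \eqref{plane}, this
is non-zero exactly when $g^{-1}$ and $G$ are independent, and they then
span~$E$. As $Dg^{-1}=0$, case (iii) holds exactly when the seven elements
\[
g^{-1}dx^a\wedge\theta,\qquad G\,dx^a\wedge\theta\qquad(a=1,2,3),\qquad DG
\]
are independent at~$x$. Their components are rational functions of the $3$-jet
of~$g$, given by the same formulas in all signatures. So one example suffices.

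Take the Heisenberg group, with an orthonormal frame in which
$[e_1,e_2]=2e_3$ and $e_3$ is central. Its Ricci tensor is
$\operatorname{diag}(-2,-2,2)$, so $E$ is spanned by $p_1^2+p_2^2$ and~$p_3^2$.
In the dual coframe, $\nabla p_3=p_1e^2-p_2e^1$. The coefficient of
$e^1\wedge e^2$ in $D(p_3^2)$ is therefore $-2p_3(p_1^2+p_2^2)$. In every
element of $N$ this coefficient is even in~$p_3$. Hence $D(p_3^2)\notin N$.
\end{proof}

The Heisenberg metric lies outside the scope of Eastwood's test. The degenerate
members of its pencil are the multiples of $p_1^2+p_2^2$ and of~$p_3^2$, and
neither is trace-free with respect to a non-degenerate member. So
\eqref{normal} cannot be arranged. Case (iv) also occurs: on the product of a
round sphere and a line, $G$ is parallel and is not a multiple of~$g^{-1}$.

\subsection*{An exceptional set is unavoidable}
No condition imposed pointwise on the jets of a smooth connection can
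characterise metrisability near every point.

To see this, let $g_0$ be the round metric on the two-sphere. The metrics
$g_\pm=g_0\pm dt^2$ have the same Levi-Civita connection~$\nabla^0$. Take
disjoint closed balls $B_1,B_2,\dots$ converging to a point $x$ that lies in
none of them. Using Corollary~\ref{generic}(b), perturb $g_+$ (for even~$j$) or
$g_-$ (for odd~$j$) inside $B_j$ so that case (iii) holds at the centre. Make
the perturbation so small that its Levi-Civita connection $\nabla^j$ differs
from $\nabla^0$ by at most $2^{-j}$ in the $C^j$ norm.

Then $\nabla=\nabla^0+\sum_j(\nabla^j-\nabla^0)$ is smooth. It is metrisable
near every point other than~$x$, and at $x$ it has the same infinite jet
as~$\nabla^0$. So each of its jets is the jet of a metrisable connection.
However, by the uniqueness in~(iii), a metric with these geodesics near $x$
would be definite at the centres of the even balls and indefinite at the
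centres of the odd ones. This is impossible on a connected neighbourhood
of~$x$.

\end{document}
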